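\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cB}{\mathcal B}\newcommand{\cV}{\mathcal V}
\newcommand{\NS}{\mathrm{NS}}\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Ext}{\mathrm{Ext}}\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\sect}[2]{\par\bigskip #1. \textsc{#2}. -- }
\newcommand{\stm}[2]{\par\medskip\textsc{#1.} {\itshape #2}\par\smallskip}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\fin}{\hfill$\blacksquare$\par\smallskip}
\begin{document}

\begin{center}
{\Large\bf The space of holomorphic structures on a rank 2 bundle over a K3 surface}
\end{center}
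\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\sl Abstract --} Teleman and Toma determined which rank 2 bundles on a non-algebraic K3 surface carry a holomorphic structure. Outside the filtrable range their condition is $\Delta\ge 6$. We solve the same problem with parameters. On any K3 surface, if $c_1$ is not divisible by 2, $\Delta\ge6$ and the K\"ahler class is generic, the first non-zero homotopy group of the space of stable holomorphic structures lies in degree exactly $2\lceil(\Delta-4)/3\rceil-1$. This gives the optimal Atiyah--Jones range for these bundles.\par}

\begin{center}{\bf L'espace des structures holomorphes d'un fibr\'e de rang 2 sur une surface K3}\end{center}

{\footnotesize\noindent{\sl R\'esum\'e --} Supposons $c_1$ non divisible par 2, $\Delta\ge6$ et la classe de K\"ahler g\'en\'erique. Nous montrons que le premier groupe d'homotopie non nul de l'espace des structures holomorphes stables est en degr\'e $2\lceil(\Delta-4)/3\rceil-1$. On en d\'eduit une version \`a param\`etres, optimale, du th\'eor\`eme d'existence de Teleman et Toma.\par}

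\noindent\hbox to 5cm{\hrulefill}

\sect{1}{Notations}
Throughout, $X$ is a K3 surface and $E$ is a differentiable complex vector bundle of rank 2 on $X$ with $c:=c_1(E)\in\NS(X)\setminus2\NS(X)$. Its discriminant $\Delta:=4c_2(E)-c^2$ is even. Let $\cH(E)$ be the space of integrable $\bar\partial$-operators on $E$, with the $C^\infty$ topology. Let $\cH^{st}_\omega(E)$ be the subspace of those which are stable for a K\"ahler class $\omega$. We call $\omega$ {\it generic} if $\omega\cdot\xi\ne0$ for all $\xi\in c+2\NS(X)$ with $-\Delta\le\xi^2<0$. Such classes always exist.

For non-algebraic $X$ put $m(2,c):=\min\{-\xi^2\mid\xi\in c+2\NS(X)\}$. If $\Delta<m(2,c)$, no holomorphic structure on $E$ has a subsheaf of rank 1 [3]. Then every $\omega$ is generic and $\cH(E)=\cH^{st}_\omega(E)$. Teleman and Toma [25] proved that $\cH(E)\neq\emptyset$ if and only if $\Delta\ge\min(6,m(2,c))$, the new part being the range $\Delta<m(2,c)$. For higher rank see [14], [23].

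We say that $E$ has the property $\mathfrak O_d$ if the following holds. For every finite CW pair $(T,T')$ with $\dim T\le d$ and every continuous family $(E_t)_{t\in T}$ of bundles isomorphic to $E$, any continuous family of holomorphic structures given over $T'$ extends over $T$. Equivalently, $\cH(E)$ is $(d-1)$-connected. Thus $\mathfrak O_0$ is the existence problem.

High connectivity of $\cH^{st}_\omega(E)$ is the analogue for $X$ of the Atiyah--Jones conjecture [2]; see the survey [5]. This conjecture was proved for $S^4$ in [4], and for ruled and rational surfaces in [11], [7]. Taubes [24] proved a version in the limit $c_2\to\infty$ on all 4-manifolds. Li [15] computed the first two Betti numbers of the moduli spaces on algebraic surfaces for large $c_2$. On K3 surfaces much is known about the compact moduli spaces of torsion free sheaves [22], [17], [18], [23], and we shall use this.

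A map is called {\it $q$-acyclic} if its relative integral homology vanishes in degrees $\le q$; this is no condition when $q<0$. Quotient stacks are identified with their Borel constructions. The Thom--Gysin sequences give the following rule.

\smallskip
(G) Let a map be transverse to a stratification of its target by complex submanifolds, finitely many in each codimension. Suppose that it is $q_s$-acyclic over the stratum $s$, of complex codimension $\gamma_s$. Then it is $\min_s(q_s+2\gamma_s)$-acyclic. Conversely, if it is $q$-acyclic and $q_s+2\gamma_s>q$ for all non-open strata, then it is $q$-acyclic over the open stratum.

\sect{2}{The existence problem with parameters}
Our main result gives the exact connectivity.

\stm{Theorem}{Let $X$ be any K3 surface, let $E$ be as above with $\Delta\ge6$, and let $\omega$ be generic. Put
$$w:=2\left\lceil\frac{\Delta-4}{3}\right\rceil .$$
Then $\cH^{st}_\omega(E)$ is $(w-2)$-connected, and $\pi_{w-1}(\cH^{st}_\omega(E))$ is infinite.}

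\stm{Corollary}{Let $d\ge0$.\\
i) If $X$ is non-algebraic and $\Delta<m(2,c)$, then $E$ has the property $\mathfrak O_d$ if and only if
$$\Delta\ge5+3\lfloor d/2\rfloor .$$
ii) On any K3 surface, this inequality implies that every family of bundles isomorphic to $E$, over a finite complex of dimension $\le d$, carries a continuous family of holomorphic structures.}

Indeed, the inequality is equivalent to $d\le w-1$, and the case $\Delta<6$ of i) is covered by [25]. Since $\Delta$ is even, $d=0$ gives back the bound $\Delta\ge6$.

\smallskip
{\sc Remark:} Write $\Delta=2n+6$. The cohomology of the moduli space of torsion free sheaves is stable up to degree about $n$ [17]. The Theorem shows that deleting the singular sheaves raises this range to about $4n/3$. We do not treat the case $c\in2\NS(X)$, nor the unstable structures which appear when $\Delta\ge m(2,c)$.

\smallskip
In section 3 we pass to an elliptic surface. Sections 4 and 5 give a non-optimal range, which serves only to identify the limit $\Delta\to\infty$. The optimal range comes from section 6. The idea of stratifying by jumping fibres is that of [4], [11], where the fibres are rational.

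\sect{3}{Reduction to elliptic surfaces}
Let $\cF$ be a slope stable torsion free sheaf on a K3 surface. Then
$$\Ext^1(\cF,\cF)\to\bigoplus_x\Ext^1(\cF_x,\cF_x)\quad\hbox{is surjective.}\eqno(1)$$
Indeed, the trace shows that $H^2(\mathcal End\,\cF)=H^2(\mathcal End\,\cF^{\vee\vee})=\C$ injects into $\Ext^2(\cF,\cF)$.

\stm{Proposition 1}{It suffices to prove the Theorem when $\pi:X\to\PP^1$ is elliptic with a section $\sigma$ and 24 nodal fibres, $c\in\sigma+\Z f$ where $f$ is the fibre class, and $\omega=\sigma+kf$ with $k\gg0$.}

\pf Let $\Xi\subset H^2(X,\Z)$ consist of the classes of square $-2$ and the classes $\xi\equiv c\pmod2$ with $-\Delta\le\xi^2<0$. Let $U$ be the set of positive 3-planes $\Pi\subset H^2(X,\mathbb R)$ which are orthogonal to no element of $\Xi$. It is connected, being the complement of a locally finite union of submanifolds of codimension 3.

Each $\Pi\in U$ is the space of self-dual harmonic forms of a Ricci-flat metric on a marked K3 surface, unique up to isometry and scale [12]. Let $\mathcal A(\Pi)$ be the space of anti-self-dual connections on the $SO(3)$-bundle with $w_2=c\bmod 2$ and $p_1=-\Delta$. They are all irreducible. By the Kobayashi--Hitchin correspondence [16], $\mathcal A(\Pi)\simeq\cH^{st}$ for any compatible complex structure and any integral lift of $w_2$ of type $(1,1)$.

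The class $w_2$ has a primitive lift, and primitive vectors of equal square in the K3 lattice are equivalent. So $U$ contains a plane coming from an elliptic surface as in the statement. It remains to see that the weak homotopy type of $\mathcal A(\Pi)$ is locally constant.

Fix $\Pi_0$, and write $\xi=\xi^++\xi^-$ according to $\Pi\oplus\Pi^\perp$. For $\Pi$ near $\Pi_0$ and $\xi\in\Xi$, the norm $|\xi^+|$ is bounded below. Hence $|\xi^-|/|\xi^+|$ is bounded above. Choose $h\equiv c\pmod 2$ whose direction is very close to $\Pi_0$. For $\Pi$ near $\Pi_0$, take the complex structure with K\"ahler class $h^+$. Then $h$ has type $(1,1)$, and $\xi\cdot h$ has the sign of $\xi\cdot h^+\ne0$ for all $\xi\in\Xi$ of type $(1,1)$. So $h$ is ample and generic, and defines the same stable sheaves as $h^+$.

The moduli spaces of $h$-stable rank 2 sheaves with $c_1=h$ and discriminant $\Delta$ form a smooth projective family over the local deformation space $T$ of the polarized surface [13]. By (1), the total space maps submersively to $T\times\prod_x\mathrm{Def}(\cF_x)$ near any $\cF$. The locus of singular sheaves is pulled back from the second factor. Thus vector fields on $T$ lift locally to fields tangent to this locus, and globally by a partition of unity. Their flows trivialize the family of moduli spaces of {\it locally free} sheaves. Since $\cH^{st}$ is a principal bundle over this moduli space, its homotopy type is constant. \fin

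From now on $X$ is elliptic as in Proposition 1. For $n\in\Z$, let $M_n$ be the moduli space of torsion free rank 2 sheaves with $c_1\in\sigma+\Z f$ and $\Delta=2n+6$ which are stable on the general fibre, up to twists by $\mathcal O(f)$. For $k\gg0$ this is stability for $\sigma+kf$. The space $M_n$ is empty if $n<0$. Otherwise it is a fine moduli space, and a projective manifold deformation equivalent to $\mathrm{Hilb}^n(X)$ ([13], chapters 5 and 6; [22]).

Let $N_n\subset M_n$ be the locally free locus, and let $B_n$ be the corresponding component of $\Map(X,BSO(3))$. This is the classifying space of the gauge group of $E$ modulo scalars. So $\cH^{st}_\omega(E)$ is the homotopy fibre of $N_n\to B_n$. By the relative Hurewicz theorem, we have to prove for $n\ge0$ and $w=2\lceil2(n+1)/3\rceil$:

\smallskip\noindent
A. $H_i(B_n,N_n;\Z)=0$ for $i<w$, and $N_n$, $B_n$ are simply connected.\\
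B. $H_w(B_n,N_n;\Q)\ne0$.

\sect{4}{Removing the singular sheaves}
The correspondences used below appear in [20]. The last step is a \v Cech version of Vassiliev's method [26].

\stm{Proposition 2}{The map $N_n\to B_n$ is $\kappa_n$-acyclic, where $\kappa_n:=\lfloor n/2\rfloor$.}

\pf {\it Step 1: torsion free sheaves.} Let $\cM_n=M_n\times B\C^*$ be the moduli stack. Let Fred be the space of Fredholm operators on a Hilbert space with $\dim\mathrm{coker}-\dim\ker=2$. Take a two-term locally free resolution of the universal sheaf, add a trivial Hilbert bundle to both terms, and trivialize smoothly. This gives a map
$$\Phi:\cM_n\to\cB_n$$
to a component of $C^0(X,\mathrm{Fred})$, which classifies the universal class in K-theory. The kernel and cokernel of $\Phi(\cF)(x)$ are $\mathrm{Tor}_1(\cF,\C_x)$ and $\cF\otimes\C_x$.

We have $\cB_n\simeq BU^{24}$. Its cohomology is the polynomial ring on the Chern classes of the 24 K\"unneth components of the universal class. By Markman's theorem [18], these classes generate $H^*(M_n,\Z)$, which is torsion free. Since $c\cdot f=1$, some integral combination of the components has rank 1. So they also generate $H^*(\cM_n,\Z)$. The Poincar\'e polynomials $p(M_n)$ are given by G\"ottsche's formula [9]:
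$$\sum_np(M_n)z^n=\prod_{m\ge1}F(t^{2m}z^m),\qquad F(x)^{-1}=(1-xt^{-2})(1-x)^{22}(1-xt^2).\eqno(2)$$
It shows that $\cM_n$ and $\cB_n$ have the same Betti numbers in degrees $\le n$. Hence $\Phi$ is $n$-acyclic, and in particular $\kappa_n$-acyclic.

\smallskip
{\it Step 2: finitely many points.} Fix distinct points $x_1,\dots,x_q\in X$. For $a\in\mathbb N^q$ let $\cB_n^a$ be the stratum where the kernel at $x_i$ has dimension $a_i$. It has complex codimension $\sum a_i(a_i+2)$, and $\Phi$ is transverse to it by (1). Put $\cM^a_n=\Phi^{-1}(\cB_n^a)$. We claim that
$$\cM_n^e\to\cB_n^e\quad\hbox{is }\Big(\kappa_n-\sum e_i^2\Big)\hbox{-acyclic for all }e\in\mathbb N^q.\eqno(3)$$
We use induction on $n$ and descending induction on $|e|=\sum e_i$. There is nothing to prove for $n<0$ or for large $|e|$.

Let $K^e(\cB_n)$ be the space of $\varphi\in\cB_n$ together with $e_i$-dimensional subspaces $V_i\subset\ker\varphi(x_i)$. Define $Q^e(\cB_n)$ in the same way with $e_i$-dimensional quotients of the cokernels. Let $K^e(\cM_n)$, $Q^e(\cM_n)$ be their pull-backs. Both $K^e(\cB_n)$ and $Q^e(\cB_n)$ are manifolds homotopy equivalent to $\cB_n\times\prod BU(e_i)$. For $K^e$ a deformation retraction is $\varphi-s\sum\chi_i\,\varphi(x_i)\,\mathrm{pr}_{V_i}$, with bump functions $\chi_i$ at the $x_i$. The case of $Q^e$ is dual.

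Since $\mathrm{Tor}_1(\cF,\C_x)\simeq\Ext^1(\C_x,\cF)$, the extensions
$$0\to\cF\to\cF'\to\bigoplus V_i\otimes\C_{x_i}\to0$$
identify $K^e(\cM_n)$ with $Q^e(\cM_{n-2|e|})$. The two classifying maps of this space differ by the homotopy equivalence which adds $\sum[\C_{x_i}]\boxtimes V_i$ to the K-class. So they are acyclic in the same range.

The part of $Q^e$ over the stratum $a$ is a Grassmann bundle, of codimension $\sum a_i(a_i+2-e_i)$. Let $e\neq0$. By induction and (G), the map on $Q^e(\cM_{n-2|e|})$ is acyclic up to degree
$$\min_a\Big(\kappa_n-|e|-\sum a_i^2+2\sum a_i(a_i+2-e_i)\Big)\ \ge\ \kappa_n-\sum e_i^2 ,$$
because $(e_i-a_i)^2-(e_i-a_i)+3a_i\ge0$. Thus $K^e(\cM_n)\to K^e(\cB_n)$ is $(\kappa_n-\sum e_i^2)$-acyclic. For $e=0$ this holds by Step 1.

The open stratum of $K^e(\cB_n)$ is $\cB^e_n$. The others are Grassmann bundles over the strata $a\ge e$, $a\ne e$, of codimension $\sum(a_i-e_i)(a_i+2)$. For these
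$$-\sum a_i^2+2\sum(a_i-e_i)(a_i+2)=-\sum e_i^2+\sum(a_i-e_i)(a_i-e_i+4)>-\sum e_i^2 .$$
Now (G) gives (3).

\smallskip
{\it Step 3: all points.} For closed $Z\subset\cB_n$, let $R_*(Z)$ be the homology of the cone of
$$C_*(\cM_n,\cM_n\setminus\Phi^{-1}Z)\to C_*(\cB_n,\cB_n\setminus Z).$$
These groups have restriction maps and Mayer--Vietoris sequences, and they turn decreasing intersections into direct limits. For compact $K\subset X$, let $Z_K$ be the set of $\varphi$ which fail to be injective at some point of $K$. By (3) and the Thom isomorphism, for distinct points $x_1,\dots,x_q$,
$$R_i(Z_{x_1}\cap\dots\cap Z_{x_q})=0\quad\hbox{for }i\le\kappa_n+5q.\eqno(4)$$
We shall deduce that $R_i(Z_X)=0$ for $i\le\kappa_n+1$.

Cover $X$ by the closed 4-cells $K_j$ dual to the vertices of a smooth triangulation. An intersection of $m$ of them has dimension $\le5-m$. Put $Z_J=\bigcap_{j\in J}Z_{K_j}$. A class $u\in R_i(Z_X)$ is represented in the alternating \v Cech double complex by chains $u_J$ of degree $i+|J|-1$ on the $Z_J$. Say that $u$ has filtration $\ge p$ if we can take $u_J=0$ for $|J|<p$. The $u_J$ with $|J|=p$ are then cycles.

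We show that a refinement of the cover raises the filtration. By continuity we may first thicken the $K_j$ slightly, keeping the filtration, so that each point still lies in at most 5 sets. Let $|J|=p$. A tuple $(x_j)\in\prod_{j\in J}K_j$ has at least $p/5$ distinct entries. Since $i+p-1\le\kappa_n+p$, the class of $u_J$ vanishes on $\bigcap Z_{x_j}$ by (4). It therefore vanishes when the $x_j$ are replaced by small neighbourhoods in the $K_j$. By compactness, all components with $|J|=p$ become boundaries on any sufficiently fine cover by dual cells. There $u$ has filtration $\ge p+1$.

On the other hand, for a cover by dual cells, $Z_J$ and $\Phi^{-1}Z_J$ have real codimension $\ge6|J|/5$. Indeed, non-injectivity at a given point has real codimension 6, independently at distinct points. So a point which accounts for $m\le 5$ of the indices imposes at least $6-(5-m)\ge6m/5$ conditions. By general position, $R_{i+|J|-1}(Z_J)=0$ whenever $|J|>5i$. Hence $u=0$.

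The exact sequence of the pair now shows that $\Phi$ is $\kappa_n$-acyclic over $\cB_n\setminus Z_X$. This space of everywhere injective families has the homotopy type of a component of $\Map(X,BU(2))$. Over it, $\Phi$ is the pull-back of $N_n\to B_n$ along a principal $BU(1)$-fibration. \fin

\sect{5}{Jumping fibres}
We first collect some facts on elementary modifications, following Friedman [6]. Let $\cE\in N_n$, and let $\cE_t$ be its restriction to the fibre $X_t$. If $\cE_t$ is not stable, it has a maximal destabilizing subsheaf $L$, with torsion free quotient $L'$. We call the odd number $g=\deg L-\deg L'>0$ the {\it gap} at $t$. Stable fibres have gap 0. The bundle $\cE'=\ker(\cE\to L')$ lies in $N_{n-g}$, and we have
$$0\to L'\to\cE'_t\to L\to0,\qquad \cE(-f)=\ker(\cE'\to L).\eqno(5)$$
In this way the bundles with gap $g$ at $t$ correspond bijectively to the pairs formed by $\cE'\in N_{n-g}$ and a torsion free rank 1 quotient of $\cE'_t$ of degree $(1+g)/2$. If (5) does not split, then $\cE'$ has gap $<g$ at $t$ and $\Hom(L,\cE'_t)=0$.

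\smallskip
{\it (a) The jumping divisor.} We have $\pi_*\ad\cE=0$, and $R^1\pi_*\ad\cE$ has length $2n$. It vanishes at stable fibres. Passing to $\cE'$ lowers its length by $2g$ and changes nothing away from $t$. So its length at $t$ is an even number $2m_t\ge 2g$. We call $m_t$ the {\it weight} at $t$, and obtain a morphism
$$\rho:N_n\to\Sym^n\PP^1,\qquad\cE\mapsto\sum m_t\,t .$$
For open $V\subset\PP^1$ put $N_n(V)=\rho^{-1}(\Sym^nV)$. The space $N_0$ consists of one bundle $\cE_0$, and $N_1$ is the compactified Jacobian, isomorphic to $X$.

\smallskip
{\it (b) Factorization.} Each fibre has a unique stable rank 2 bundle with determinant $\sigma$. So away from its jumping fibres $\cE$ is $\cE_0$ twisted by a line bundle from the base. By cutting and gluing, for disjoint $V,V'$,
$$N_n(V\sqcup V')=\coprod_{a+b=n}N_a(V)\times N_b(V').$$

{\it (c) We have $\dim\rho^{-1}(mt)\le m$.} By Riemann--Roch and duality, $\dim\Hom(\cE'_t,L)=g+\dim\Hom(L,\cE'_t)$. If (5) does not split, $L$ depends on at most one parameter and the quotient map on $g-1$. If it splits, $L$ is determined by $\cE'$ and the quotient map depends on $g$ parameters. The claim follows by induction on $m$.

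\smallskip
{\it (d) Local structure.} For every effective divisor $D$ on $\PP^1$ we have
$$H^2(\ad\cE(-\pi^*D))=H^0(\ad\cE(\pi^*D))^*=0.$$
So restriction to $\pi^{-1}(D)$ is a smooth morphism from $N_n$ to the stack of bundles with fixed determinant, modulo scalars.

Suppose that $L$ is a line bundle, so that $\cE_t=L\oplus L'$. The versal deformation of $\cE_t$ consists of the extensions of a nearby $L$ by the corresponding $L'$, with class $y\in H^1(L^{-1}\otimes L')=\C^g$. The gap equals $g$ exactly where $y=0$. The fibres $\cE_s$ give a function $y(s)$ with $y(t)=0$, and $y'(t)$ is the class of the extension (5).

\smallskip
{\it (e) Good fibres.} Call $\cE$ {\it good} at $t$ if $\cE_t$ is stable or a sum of line bundles of degrees 1 and 0. Let $G_n\subset N_n$ be the open set of bundles which are good everywhere. Let $J_t=\mathrm{Pic}^1(X_t)$, which is an elliptic curve or $\C^*$. Then $\rho:G_n\to\Sym^n\PP^1$ is a submersion, and the destabilizing line bundles define homotopy equivalences
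$$G_n\cap\rho^{-1}(D)\ \longrightarrow\prod_{t\in\mathrm{supp}\,D}J_t .\eqno(6)$$

Indeed, by (d) the divisor $\rho(\cE)$ is locally the divisor of $y(s)$. This is clear on the dense set where $y$ has simple zeros, and follows everywhere by continuity. Also by (d), the jets of $y$ vary freely, so $\rho$ is a submersion. For (6) we may assume $D=mt$. If $m=1$, there is a unique quotient $(\cE_0)_t\to L$ for each $L\in J_t$. If $m>1$, then $\cE'_t=L\oplus L'$ with the same $L$, and its quotients isomorphic to $L$ form an affine line. So (6) is an iterated bundle of affine lines.

\smallskip
For a smooth fibre $X_t$, let $Y_t$ be the stack of rank 2 bundles on $X_t$ with determinant $\sigma$, modulo scalars. By [1], its homotopy type is the universal cover of the odd component of $\Map(X_t,BSO(3))$, and the locus of gap $g$ is smooth of codimension $g$. The stable locus is one open point. Let $S$ be a finite set of regular values of $\pi$ and $Y=\prod_{t\in S}Y_t$. Since $H^1(X,\Z/2)=0$, restriction gives a map $B_n\to Y$, which we turn into a fibration. Let $B_n^S$ be the preimage of the stable point.

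\stm{Proposition 3}{The map $N_n(\PP^1\setminus S)\to B_n^S$ is $\kappa_n$-acyclic.}

\pf For $g=(g_t)_{t\in S}$ let $Y^g\subset Y$ be the stratum with these gaps, of codimension $|g|=\sum g_t$. We show by induction on $n$ that $N_n\to B_n$ is $(\kappa_n-|g|)$-acyclic over $Y^g$. By (d), the rule (G) applies to stratifications pulled back from $Y$.

Let $g\ne0$. Let $U^g$ be the product over $t\in S$ of the stack of extensions (5) with $\deg L-\deg L'=g_t$ if $g_t>0$, and of the stable point if $g_t=0$. Elementary modification gives
$$N_n\times_YY^g\simeq N_{n-|g|}\times_YU^g.$$
There is a compatible equivalence $B_n\times_YY^g\simeq B_{n-|g|}\times_YU^g$. Indeed, both sides classify differentiable bundles with a line subbundle of prescribed degree along each $X_t$ with $g_t>0$, and the same data along the other fibres over $S$. One passes from either side to the other by splitting the bundle near $X_t$ and twisting one summand by $\mathcal O(\mp X_t)$.

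The map $U^g\to Y$ is smooth, as $H^1(L'^{-1}\otimes L)=0$. So the preimage of $Y^{g'}$ has codimension $|g'|$. By induction and (G), our map is acyclic over $Y^g$ up to degree
$$\min_{g'}(\kappa_{n-|g|}-|g'|+2|g'|)\ge\kappa_n-|g|.$$
The case $g=0$ now follows from Proposition 2 and the second half of (G). \fin

\sect{6}{Stabilization inequalities}
In this section coefficients lie in an arbitrary field $k$. Let $C=\PP^1\setminus S$, where $S$ consists of $b+1\ge1$ regular values, one of which is called $\infty$. Adding a jumping fibre of weight 1 near $\infty$ gives, by (b), a map $N_{n-1}(C)\to N_n(C)$. It is described precisely below.

\stm{Proposition 4}{If $H_i(N_n(C),N_{n-1}(C))\ne0$, then $3i-4n\ge-b$. If moreover $b=0$, then $3i-4n\neq1$.}

Let $\cV=\cV_1\oplus\cV_2$ be the graded sheaf on $\PP^1$ whose stalks are the reduced homology groups of the $J_t$. The sheaf $\cV_1$ is the direct image of a local system of rank 2 with monodromy group $SL_2(\Z)$. Let $V\subset\PP^1$ be the complement of a finite set. On the space $\Conf_j(V)$ of $j$-element subsets $P\subset V$, let $\cV^{(j)}$ be the graded sheaf with stalks $\bigotimes_{t\in P}\cV_t$.

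\stm{Lemma}{If $j\ge1$ and $H_c^a(\Conf_j(V),\cV^{(j)}_e)\ne0$, then $i:=2j-a+e$ satisfies $3i-4j\ge2$.}

\pf By the homology spectral sequence of the covering, it suffices to treat the ordered configuration space. The extension by zero of its constant sheaf to $V^j$ has a resolution whose term of degree $u$ is a sum of constant sheaves on the diagonals with $j-u$ blocks [8]. We tensor it with $\cV^{\boxtimes j}$ and apply the K\"unneth formula.

A block of size $l$ then contributes $l+1-a'+e'$ to $i$, where $H_c^{a'}(V,(\cV^{\otimes l})_{e'})\ne0$. As $a'\le2$ and $e'\ge l$, this is at least $2l-1$. For $l=1$ it is at least 2, because the space of coinvariants $H^2_c(V,\cV_1)$ vanishes. So the block contributes at least 2 to $3i-4j$ if $l=1$, and at least $2l-3$ if $l\ge2$.

The only remaining case is $j=e=2$, $a=3$. The group in question is then a quotient of the cokernel of the cup product
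$$H^1_c(V,\cV_1)\otimes H^1_c(V,\cV_1)\to H^2_c(V,\cV_1\otimes\cV_1).$$
The target is $k$, since $k^2$ is an absolutely irreducible self-dual representation of $SL_2(\Z)$. The space $H^1_c(V,\cV_1)$ maps onto $H^1(\PP^1,\cV_1)$. The latter has dimension $24-4=20$, and its pairing is perfect by Poincar\'e duality. So the cokernel is zero. \fin

\noindent{\bf Proof of Proposition 4:}
{\it Step 1: a manifold with boundary.} In $N_n(C\cup\{\infty\})$ consider the open set where $m_\infty\le1$. The locus $m_\infty=1$ is a smooth divisor $N_{n-1}(C)\times J_\infty$. The real oriented blow-up along it has boundary $N_{n-1}(C)\times J_\infty\times S^1$. Of this boundary we keep only the product of $N_{n-1}(C)$ with an open disc and an open arc. This gives a manifold $W\simeq N_n(C)$ with $\partial W\simeq N_{n-1}(C)$. The inclusion $\partial W\subset W$ is our stabilization map, and
$$H_i(N_n(C),N_{n-1}(C))=H_c^{4n-i}(W).$$

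The same construction for symmetric products gives manifolds with boundary $\Sigma_m(C)$, and $\rho$ extends to $W\to\Sigma_n(C)$. The space $\Sym^mC$ is the complement of $b+1$ hyperplanes in general position in $\PP^m$. Its homology is $\bigoplus_{i\le m}\Lambda^iH_1(C)$ [10]. Hence
$$H_c^{2m-i}(\Sigma_m(C))\ne0\quad\Longrightarrow\quad i=m\le b.\eqno(7)$$

We shall decompose $W$ into locally closed pieces and use Leray spectral sequences with compact supports. These need no local triviality: a non-zero class has degree $a+a'$, where $a$ is at most the real dimension of the base and $H^{a'}_c$ of some fibre is non-zero.

\smallskip
{\it Step 2: wild fibres.} Call $\cE$ {\it tame} at $t$ if $X_t$ is smooth, the gap is 3, and $\cE'$ is good at $t$. By (d), the last condition means $y'(t)\ne0$. Call $\cE$ {\it wild} at $t$ if it is neither good nor tame there. By (d), wildness is a closed condition on $(\cE,t)$, and a tame fibre deforms to good fibres and at most one tame fibre.

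So the total weight $\mu$ of the wild fibres is upper semicontinuous. On the piece of $W$ where $\mu$ is constant, (b) splits off the wild part as a continuous map to $N_\mu$. We stratify its image by the weights of the wild fibres and by the nodal fibres which occur.

Consider a wild fibre of weight $m$. If it is smooth, either its gap is $\ge5$ or two successive gaps equal 3. So $m\ge5$, and by (c) it contributes a complex codimension $\gamma\ge m-1$. If it is nodal, its position is fixed and $\gamma\ge m$. If moreover $m=1$, then $L$ is the unique non-invertible sheaf of degree 1, and $\gamma=2$. In all cases $6\gamma-4m\ge4$. Thus a stratum with $p$ wild fibres contributes to the Leray sequence only in degrees $4\mu-i_1$ with
$$3i_1-4\mu\ge4p,\eqno(8)$$
and $i_1=0$ if $p=0$. We now fix the wild part. Let $C'$ be $C$ minus these $p$ points.

\smallskip
{\it Step 3: tame fibres.} On what remains, the number $q$ of tame fibres is upper semicontinuous. Where it is constant, their positions give a continuous map to $\Conf_q(C')$. This base contributes in degrees $6q-i_2$ with $i_2\ge4q$.

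Fix the positions $t_1,\dots,t_q$, call them {\it marked}, and put $n'=n-\mu-3q$. By (5), the fibre $W'$ consists of everywhere good bundles $\cE'\in N_{n'}(C')$ together with degree 2 quotient line bundles of the $\cE'_{t_l}$, with a boundary as in Step 1. Note that $\cE'$ is allowed to jump at the marked points.

For a good bundle on $X_t$, these quotients form a non-empty Zariski open subset of a $\PP^2$-bundle over $\mathrm{Pic}^2(X_t)$, and they are unobstructed. By (b) and (e), the map $W'\to\Sigma_{n'}(C')$ is therefore a submersion. Its fibre over $D$ has complex dimension $n'+3q$. It is a product of connected manifolds, one for each point which is marked or lies in $\mathrm{supp}\,D$. At an unmarked point $t\in C'$ the factor is homotopy equivalent to $J_t$. At a point of the boundary arc it is a disc.

Let $\mathcal A_e$ be the direct image with compact supports whose stalks are the groups $H_e$ of these fibres. If $H_c^{4n'+6q-i_3}(W')\ne0$, then $i_3=2n'-a+e$ with $H^a_c(\Sigma_{n'}(C'),\mathcal A_e)\neq0$.

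\smallskip
{\it Step 4: good fibres.} By the K\"unneth formula, a stalk of $\mathcal A$ is spanned by tensors in which each factor is either the class of a point or has positive degree. Let $j$ be the number of unmarked points, and $I$ the set of marked points, which carry a factor of positive degree.

When a cycle is pushed into a nearby fibre, each point of $D$ splits into a cluster. A factor of positive degree goes to a sum of tensors, each with at least one such factor in that cluster. So $j+|I|$ cannot decrease. If it stays the same, $j$ cannot decrease. If both stay the same, so does $I$. This defines a finite filtration of $\mathcal A$ by subsheaves, with graded pieces indexed by $(j,I)$. For each piece we stratify the base by the multiplicities $m_t\ge0$ of $D$ at the points $t\in I$.

At an unmarked point, the map to the nearby fibre is, under (6), the diagonal of $J_t$. Modulo the filtration it sends $v\in\cV_t$ to the sum of its transports to the points of the cluster. Hence, on each stratum, the graded piece is the direct image with compact supports of $\cV^{(j)}\boxtimes k$ under addition of divisors from
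$$\Conf_j(C'\setminus\{t_1,\dots,t_q\})\times\Sigma_m(C'\setminus I),\qquad m=n'-j-\sum_{t\in I}m_t,$$
tensored with constant vector spaces in degrees $e_t\ge1$, $t\in I$. Addition has finite fibres. So the K\"unneth formula, the Lemma and (7) give
$$3i_3-4n'=\varepsilon+\sum_{t\in I}(3e_t+2m_t)-m,\qquad m\le b+p+|I|,$$
where $\varepsilon=0$ if $j=0$, and $\varepsilon\ge2$ otherwise.

Finally $i=i_1+i_2+i_3$ and $n=\mu+3q+n'$. With (8) we obtain
$$3i-4n\ \ge\ 3p+2|I|-b\ \ge\ -b.$$
If $b=0$ and $3i-4n=1$, then $p=|I|=m=0$. This gives $1=3(i_2-4q)+\varepsilon$, which is impossible. \fin

\sect{7}{Proof of the Theorem}
Write $n+1=3j+e$ with $e\in\{0,1,2\}$, so that $w=4j+2e$.

\smallskip
{\it Proof of A.} The homology groups involved are finitely generated, so we may work over a field. Topologically, stabilization inserts a fixed bundle over a disc next to $\infty$. This operation is a homotopy equivalence $B^S_{n-1}\to B^S_n$, being the action of an element of a loop space. By Proposition 3, the maps $N_{n'}(C)\to B^S_{n'}$ become arbitrarily acyclic as $n'\to\infty$. So if $H_i(B_n^S,N_n(C))\ne0$, then $H_i(N_{n'}(C),N_{n'-1}(C))\neq0$ for some $n'>n$.

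Take a finite set $S_0$ of more than $n+w$ regular values. The open sets $N_n(\PP^1\setminus\{t\})$, $t\in S_0$, cover $N_n$. The sets $B_n^{\{t\}}$ cover $B_n$, except for the preimage of a substack of codimension $|S_0|$. So in degrees $i<w$ the Mayer--Vietoris spectral sequence computes $H_i(B_n,N_n)$ from the groups
$$H_{i-b}(B_n^S,N_n(\PP^1\setminus S)),\qquad S\subset S_0,\quad|S|=b+1.$$
Suppose that one of them is non-zero. By Proposition 4, there is $n'>n$ with $3i-4n'\ge2b$ and $3i-4n'\ne1$. Hence $3i-4(n+1)$ is non-negative and different from 1. For $e=0,1,2$ this gives $i\ge4j,\ 4j+2,\ 4j+4$ respectively, that is, $i\ge w$. This proves the vanishing.

The smooth surjective morphism $G_n\to\PP^n$ has connected fibres. So $\pi_1(G_n)$ is generated by the fundamental group of a general fibre $\prod J_{t_l}$ ([21], Lemma 1.5). The same then holds for $\pi_1(N_n)$. Each $\pi_1(J_{t_l})$ is generated by vanishing cycles. These are contractible in $N_1\simeq X$ minus the fibres over the other $t_{l'}$, hence in $N_n$ by (b). So $N_n$ is simply connected.

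By obstruction theory, $\pi_1(B_n)$ is a quotient of $\pi_5(BSO(3))=\Z/2$. Since $w\ge2$ we have $H_1(B_n)=0$, so this group is trivial.

\smallskip
{\it Proof of B.} For a smooth variety $V$ put $p(V)=\sum_{i,a}(-1)^i\dim\mathrm{Gr}^W_aH^i(V,\Q)\,t^a$. Stratify $M_n$ by the length $l$ of $\cF^{\vee\vee}/\cF$. The stratum fibres over the simply connected space $N_{n-2l}$, with fibre the scheme $\mathrm{Quot}^l$ of length $l$ quotients of a rank 2 bundle on $X$. The classes of these schemes are known ([27], [19]). In terms of the plethystic exponential,
$$\sum_l[\mathrm{Quot}^l]s^l=\mathrm{Exp}\Big(\frac{[X][\PP^1]\,s}{1-[\mathbb A^2]s}\Big).$$
By additivity and Poincar\'e duality, $\sum p(M_n)z^n$ is the product of $\sum p(N_n)z^n$ with $\prod_{l\ge1}F(t^{4l}z^{2l})F(t^{4l+2}z^{2l})$. With (2) this gives
$$\Psi:=(1-z)\sum_np(N_n)z^n=\frac1{(1-t^2z)^{22}(1-t^4z)}\prod_{m=3,5,7,\dots}\frac{F(t^{2m}z^m)}{F(t^{2m}z^{m-1})}.$$

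Write $\Psi=\sum\psi_{a,m}t^az^m$. The ring $H^*(B_n,\Q)$ is freely generated by the K\"unneth components of $p_1$, namely 22 classes of degree 2 and one of degree 4. So its Poincar\'e series is $\Psi(t,1)$, and the coefficient of $t^w$ in $p(N_n)$ equals
$$b_w(B_n)-\sum_{m>n}\psi_{w,m}.\eqno(9)$$
All monomials $t^az^m$ in the factors of $\Psi$ have $3a-4m\ge0$. Modulo those with $3a-4m\ge6$,
$$\Psi\equiv\frac{1+t^2z}{(1-t^2z)^{21}(1-t^4z^3)(1-t^8z^5)}.$$
The terms of the sum in (9) have $3w-4m\le4$, so they are non-negative. The monomial $t^wz^{n+1}=(t^4z^3)^j(t^2z)^e$ has a positive coefficient. Hence (9) is smaller than $b_w(B_n)$.

Suppose that $H_w(B_n,N_n;\Q)=0$. By A, the map $H^i(B_n,\Q)\to H^i(N_n,\Q)$ is then bijective for $i<w$ and injective for $i=w$. Its image is pure of weight $i$, since the generators extend to $M_n$. All weights of $H^i(N_n)$ are $\ge i$. So the coefficient of $t^w$ in $p(N_n)$ is at least $b_w(B_n)$, a contradiction. \fin

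\bigskip
\noindent{\bf References}
{\small\parindent0pt\parskip2pt

[1] Atiyah, M., Bott, R.: {\it The Yang--Mills equations over Riemann surfaces}, Phil. Trans. Roy. Soc. London A 308 (1983), 523--615.

[2] Atiyah, M., Jones, J.: {\it Topological aspects of Yang--Mills theory}, Comm. Math. Phys. 61 (1978), 97--118.

[3] B\u anic\u a, C., Le Potier, J.: {\it Sur l'existence des fibr\'es vectoriels holomorphes sur les surfaces non-alg\'ebriques}, J. Reine Angew. Math. 378 (1987), 1--31.

[4] Boyer, C., Hurtubise, J., Mann, B., Milgram, R.: {\it The topology of instanton moduli spaces I: the Atiyah--Jones conjecture}, Ann. of Math. 137 (1993), 561--609.

[5] Donaldson, S.: {\it Atiyah's work on holomorphic vector bundles and gauge theories}, Bull. Amer. Math. Soc. 58 (2021), 567--610.

[6] Friedman, R.: {\it Vector bundles and $SO(3)$-invariants for elliptic surfaces}, J. Amer. Math. Soc. 8 (1995), 29--139.

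[7] Gasparim, E.: {\it The Atiyah--Jones conjecture for rational surfaces}, Adv. Math. 218 (2008), 1027--1050.

[8] Getzler, E.: {\it Resolving mixed Hodge modules on configuration spaces}, Duke Math. J. 96 (1999), 175--203.

[9] G\"ottsche, L.: {\it The Betti numbers of the Hilbert scheme of points on a smooth projective surface}, Math. Ann. 286 (1990), 193--207.

[10] Hattori, A.: {\it Topology of $\C^n$ minus a finite number of affine hyperplanes in general position}, J. Fac. Sci. Univ. Tokyo 22 (1975), 205--219.

[11] Hurtubise, J., Milgram, R.: {\it The Atiyah--Jones conjecture for ruled surfaces}, J. Reine Angew. Math. 466 (1995), 111--143.

[12] Huybrechts, D.: {\it Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

[13] Huybrechts, D., Lehn, M.: {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

[14] Kurihara, K., Yoshioka, K.: {\it Holomorphic vector bundles on non-algebraic tori of dimension 2}, Manuscripta Math. 126 (2008), 143--166.

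[15] Li, J.: {\it The first two Betti numbers of the moduli spaces of vector bundles on surfaces}, Comm. Anal. Geom. 5 (1997), 625--684.

[16] L\"ubke, M., Teleman, A.: {\it The Kobayashi--Hitchin correspondence}, World Scientific, 1995.

[17] Markman, E.: {\it Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. 544 (2002), 61--82.

[18] Markman, E.: {\it Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces}, Adv. Math. 208 (2007), 622--646.

[19] Mozgovoy, S.: {\it Motivic classes of Quot-schemes on surfaces}, arXiv:1911.07561.

[20] Nakajima, H., Yoshioka, K.: {\it Perverse coherent sheaves on blow-up II}, J. Algebraic Geom. 20 (2011), 47--100.

[21] Nori, M.: {\it Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 305--344.

[22] O'Grady, K.: {\it The weight-two Hodge structure of moduli spaces of sheaves on a K3 surface}, J. Algebraic Geom. 6 (1997), 599--644.

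[23] Perego, A., Toma, M.: {\it Moduli spaces of bundles over nonprojective K3 surfaces}, Kyoto J. Math. 57 (2017), 107--146.

[24] Taubes, C.: {\it The stable topology of self-dual moduli spaces}, J. Differential Geom. 29 (1989), 163--230.

[25] Teleman, A., Toma, M.: {\it Holomorphic vector bundles on non-algebraic surfaces}, C. R. Math. Acad. Sci. Paris 334 (2002), 383--388; arXiv:math/0201236.

[26] Vassiliev, V.: {\it Complements of discriminants of smooth maps: topology and applications}, Amer. Math. Soc., 1992.

[27] Yoshioka, K.: {\it The Betti numbers of the moduli space of stable sheaves of rank 2 on $\PP^2$}, J. Reine Angew. Math. 453 (1994), 193--220.

}
\end{document}
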